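\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\Pro{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\e{{\varepsilon}}
\def\one{{\mathbf{1}}}
\def\Var{{\mathrm{Var}}}
\def\bo{{\bar\omega}}

\begin{document}
\title{Importance sampling for linear SPDEs without a spectral gap:\\ dimension-free bounds on the relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Monte Carlo estimation of the probability that a linear stochastic partial differential equation (SPDE) with noise of size $\sqrt\e$ leaves a ball before a given time. Earlier importance sampling schemes need a spectral gap and control the second moment only on the logarithmic scale. We construct an explicit feedback change of measure that needs no gap and whose relative error per sample tends to zero, uniformly over all time horizons and Galerkin dimensions. The error is $o(\sqrt\e)$ for every equation in the class, $O(\e^{3/4})$ for the heat equation with space-time white noise, and $O(\e)$ for trace class noise. These rates come from one non-asymptotic inequality whose constants do not depend on the eigenvalues of the drift. For the discretized equation we also remove the small noise assumption: a second unbiased estimator attains any fixed relative error at the cost of a number of trajectories that depends on no parameter of the problem.
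\end{abstract}

\section{Introduction}
Let $H=L^2(\mathcal O)$ for a bounded domain $\mathcal O\subset\mathbb R^d$, let $|\cdot|$ be its norm, and let $X=X^\e$ be the mild solution of
\begin{equation}\label{eq:X}
dX(t)=AX(t)\,dt+\sqrt\e\,B\,dw(t),\qquad X(0)=0,
\end{equation}
where $w$ is a cylindrical Wiener process. We work under the standing hypothesis of Salins and Spiliopoulos \cite{SS}.

\begin{assumption}\label{a:main}
There is an orthonormal basis $\{e_k\}$ with $Ae_k=-\alpha_ke_k$ and $Be_k=\lambda_ke_k$, where
\[0<\alpha_1\le\alpha_2\le\cdots,\qquad \lambda_k>0,\qquad \|B\|=\sup_k\lambda_k<\infty,\qquad \sum_k\frac{\lambda_k^2}{\alpha_k}<\infty.\]
\end{assumption}
We also allow finitely many modes, so every statement covers the Galerkin approximations. The process has continuous paths in $H$ (see Appendix \ref{A:weight}). Its coordinates $X_k=\langle X,e_k\rangle$ are independent, and we write
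\[q_k(t)=\E X_k(t)^2=\e\lambda_k^2\,\frac{1-e^{-2\alpha_kt}}{2\alpha_k},\qquad m(t)=\E|X(t)|^2=\sum_kq_k(t).\]
For $L,T>0$, the quantity to be estimated is
\[\theta=\Pro(\tau\le T),\qquad \tau=\inf\{t>0:|X(t)|\ge L\}.\]
An unbiased estimator with second moment $\mathcal Q$ has relative error per sample $(\mathcal Q/\theta^2-1)^{1/2}$. One wants this to stay small as $\e$ decreases and as $T$ and the number of modes increase.

Building on the one-dimensional work of Dupuis, Spiliopoulos and Zhou \cite{DSZ}, the paper \cite{SS} constructs two schemes that force only the mode $e_1$. Its Theorems 5.2 and 5.7 give lower bounds for $-\e\log\mathcal Q$ that do not degrade with the dimension or with $T$. They require, for all $k\geq2$, either $\lambda_k\le\lambda_1$ and $3\alpha_1<\alpha_k$, or else $2\alpha_1/\lambda_1^2<\alpha_k/\lambda_k^2$ and $T$ large. Even then the relative error grows exponentially for fixed $T$, since Section 3 and Lemma 4.2 of \cite{SS} give
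\[\lim_{\e\to0}\e\log\frac{\mathcal Q}{\theta^2}=\frac{\alpha_1L^2}{\lambda_1^2(e^{2\alpha_1T}-1)}>0.\]
Gasteratos, Salins and Spiliopoulos \cite{GSS} treat reaction-diffusion equations in the moderate deviation regime. Their bounds are also logarithmic. Their asymptotic results need $\alpha_1<\alpha_2$ for the linearized drift, and their pre-asymptotic results need $3\alpha_1<\alpha_2$. In finite dimensions, vanishing relative error is known for small noise diffusions with a regular value function \cite{VW}. For Gaussian events with a unique nondegenerate most likely point, localized bounds on the relative error appear in \cite{LRSS,WKT}; those of \cite{WKT} are non-asymptotic and depend polynomially on the dimension.

Our main result, Theorem \ref{T:main}, removes the gap and bounds the relative error itself. For an explicit feedback control,
\begin{equation}\label{eq:intro}
\text{relative error per sample}\ \le\ C\Big(\frac{m(T)}{L^2}+\frac{\sqrt{m(\Delta)}}{L}\Big)\qquad\text{whenever } m(T)\le\delta_0L^2,
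\end{equation}
where $\Delta=O(\e)$ is an explicit time scale. The constants $C$ and $\delta_0$ depend only on $\|B\|/\lambda_1$. In particular they are absolute if $\lambda_k\le\lambda_1$ for all $k$, as for space-time white noise. Eigenvalues may coincide or cluster in any way, and $T$ may be arbitrarily short or exponentially long. The right side of \eqref{eq:intro} is always $o(\sqrt\e)$, and it is $O(\e)$ for trace class noise.

One would also like a bound with no condition on the noise and no dependence on $B$. Theorem \ref{T:grid} provides one for any Galerkin approximation observed on any time grid. With the work of about $M$ trajectories, an unbiased estimator has relative variance at most $C/M$, where $C$ is absolute. Paths conditioned to exit can also be sampled exactly, at the expected cost of a bounded number of trajectories.

Several ingredients come from elsewhere. Weighting paths by the time spent above a level goes back to Berman \cite{Ber}. It was used for simulation by Adler, Blanchet and Liu \cite{ABL} and by Li and Liu \cite{LL}, who obtain bounded relative error for a fixed real-valued Gaussian field. Our local comparison with Brownian motion is in the spirit of Durbin's tangent approximation \cite{Dur}, and we add a defensive component as in \cite{Hes}. Upper bounds on the exit probability of the stationary process are in \cite{IM}. The second estimator adapts the coverage algorithm of Karp, Luby and Madras \cite{KLM}, with the unbiased stopping rule of Glynn and Heidelberger \cite{GH}; see \cite{AB,OMC} for related samplers of unions of Gaussian half-spaces. What we add there is a linear time sampler for a Gaussian vector conditioned to lie outside a ball.

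Section \ref{S:scheme} defines the feedback scheme and states the main theorem. Section \ref{S:boundary} estimates the underlying function on the sphere, and Section \ref{S:exit} bounds the resulting errors at the exit time. Section \ref{S:analysis} combines the two. Section \ref{S:grid} treats the discretized equation, and Section \ref{S:concl} concludes. Two technical lemmas are proved in the appendices.

\section{Importance sampling in infinite dimensions and the proposed scheme}\label{S:scheme}
The zero variance control is $\e B\nabla\log\Pro(\tau\le T\mid X(t)=x,\tau>t)$. We replace this probability by a Gaussian integral that solves the backward equation exactly inside the ball and is close to $1$ where exits typically occur. No trace of a second derivative then has to be estimated. Set
\[q=\max_kq_k(T),\qquad\delta=\frac{m(T)}{L^2},\qquad\Delta=\frac{q^2}{\e\|B\|^2L^2},\qquad\zeta=\delta+\frac{\sqrt{m(\Delta)}}L.\]
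Let $W(s)$ have the law of $X(s)$, and let $P_s\phi(x)=\E\phi(e^{sA}x+W(s))$.

\medskip
\textbf{Scheme A:} Let $J=\{k:q_k(T)\ge q/32\}$, which is a finite set, and
\[a(x)=\sum_{k\in J}\lambda_k^2x_k^2,\qquad b(x)=\sum_{k\in J}\alpha_kx_k^2,\qquad\omega(x)=\min\{1,e^{4(|x|^2-L^2)/q}\}.\]
With the convention $0/0=0$, define
\[g(x)=\Big(2+\frac{b(x)}{\e a(x)}(|x|^2-L^2)\Big)\one_{\{|x|\ge L\}},\qquad f(x)=\frac{2b(x)^2}{\e a(x)}\one_{\{|x|\ge L\}},\qquad r=\E f(X(T)).\]
Writing $u=T-t$ for the remaining time, put
\begin{align*}
h(t,x)&=P_ug(x)+\int_0^ue^{-r(u-s)}P_sf(x)\,ds,\\
h_0(t,x)&=P_u\omega(x)+\frac1\Delta\int_0^ue^{-r(u-s)}P_s\omega(x)\,ds.
\end{align*}
The control is $v^\e=\e B\nabla\log\Phi$, where $\Phi=h+\delta^2h_0$. Under the new measure $\bar\Pro$ one runs
\[dX=\big(AX+Bv^\e(t,X)\big)dt+\sqrt\e\,B\,d\bar w\]
until $\tau\wedge T$ and returns $\Gamma=\one_{\{\tau\le T\}}\,d\Pro/d\bar\Pro$. Let $\mathcal Q=\bar\E\Gamma^2$.

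\begin{Theorem}\label{T:main}
Let $\kappa\geq1$. There are $\delta_0>0$ and $C<\infty$, depending only on $\kappa$, with the following property. If Assumption \ref{a:main} holds and $\|B\|\le\kappa\lambda_1$, then for all $\e,T,L>0$ with $\delta\le\delta_0$, Scheme A is unbiased and
\[\mathcal Q\le(1+C\zeta^2)\,\theta^2.\]
Moreover, $|h(0,0)-\theta|\le C\zeta\theta$.
\end{Theorem}

\begin{Corollary}
Fix $A$, $B$ and $L$. As $\e\to0$, uniformly over $T>0$ and all Galerkin dimensions, the relative error per sample of Scheme A is $o(\sqrt\e)$. It is $O(\e)$ if $\sum_k\lambda_k^2<\infty$, and $O(\e^{3/4})$ if $\alpha_k=\pi^2k^2$ and $B=I$.
\end{Corollary}
\begin{proof}
We have $m(t)\le\e\sum_k\lambda_k^2\min\{t,1/(2\alpha_k)\}$ and $\Delta\le\e\|B\|^2/(2\alpha_1L)^2$. Thus $\delta=O(\e)$, and $m(\Delta)=o(\e)$ by dominated convergence. In the two special cases $m(\Delta)$ is $O(\e^2)$ and $O(\e^{3/2})$.
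\end{proof}

\begin{Remark}
No boundary value problem has to be solved. After writing $1/a=\int_0^\infty e^{-ya}dy$ and inverting a Laplace transform in $|x|^2$, the function $\Phi$ consists of integrals of dimension at most three, with integrands that are explicit sums and products over the modes.
\end{Remark}

On $\{\tau\le T\}$, let $\hat h,\hat h_0,\hat\Phi$ denote the values of $h,h_0,\Phi$ at $(\tau,X(\tau))$.

\begin{Lemma}\label{L:second}
Scheme A is well defined and unbiased, and
\begin{equation}\label{eq:second}
\mathcal Q\le\Phi(0,0)\,\E[1/\hat\Phi;\tau\le T],\qquad h(0,0)=\E[\hat h;\tau\le T].
\end{equation}
\end{Lemma}
\begin{proof}
Let $F(s,x)=e^{-r(T-s)}(f(x)+\delta^2\omega(x)/\Delta)\geq0$. By the Markov property,
\[M_t=\Phi(t,X(t))+\int_0^tF(s,X(s))\,ds\]
is a martingale. For a Borel function $\phi$ of polynomial growth, the $k$th coordinate of $B\nabla P_s\phi(x)$ is $\lambda_ke^{-\alpha_ks}q_k(s)^{-1}\E[\phi(e^{sA}x+W(s))W_k(s)]$. Bessel's inequality gives $|B\nabla P_s\phi|^2\le P_s(\phi^2)/(\e s)$. Hence the identity
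\[dP_{t_1-t}\phi(X(t))=\sqrt\e\,\langle B\nabla P_{t_1-t}\phi(X(t)),dw(t)\rangle,\qquad t<t_1,\]
which is It\^o's formula for smooth cylindrical $\phi$, extends to all such $\phi$ by $L^2$ approximation. By the stochastic Fubini theorem, $dM=\sqrt\e\langle B\nabla\Phi,dw\rangle$. Therefore
\[\mathcal Z_t=\frac{\Phi(t,X(t))}{\Phi(0,0)}\exp\int_0^t\frac F\Phi(s,X(s))\,ds\]
satisfies $d\mathcal Z=\e^{-1/2}\mathcal Z\langle v^\e,dw\rangle$. On the ball, $F$ and $\Phi$ are bounded and $\Phi\ge\delta^2e^{-4L^2/q}$. So $\mathcal Z$ stopped at $\tau\wedge T$ is a bounded martingale, and Girsanov's theorem applies to $d\bar\Pro=\mathcal Z_{\tau\wedge T}\,d\Pro$. Unbiasedness follows, and $\mathcal Q=\E[1/\mathcal Z_\tau;\tau\le T]$ gives the inequality. The identity for $h$ follows by optional stopping, because $f$ and $g$ vanish in the open ball.
\end{proof}

\subsection{Normalization and conventions}
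The scheme, $\delta$ and $\zeta$ are unchanged if $X(t)$ is replaced by $X(t_*t)/L$ with $t_*=q/(\e\|B\|^2)$. In Sections \ref{S:boundary}--\ref{S:analysis} and the appendices we may therefore assume
\[L=\|B\|=1,\qquad q=\Delta=\e,\qquad\lambda_1\geq1/\kappa.\]
Constants $c,C>0$ depend only on $\kappa$ and on a moment exponent $p$ when one is present. We always take $\delta\le\delta_0$, and we decrease $\delta_0$ finitely many times.

Each $q_k$ is increasing and concave, with $q_k(0)=0$ and $q_k(t)\le\e\min\{t,1/(2\alpha_k)\}$. Thus $T\ge1$ and $\e\le\delta\le\zeta\le2\sqrt\delta$. Since $q_k(T)/\lambda_k^2\le q_1(T)/\lambda_1^2\le\kappa^2\e$, we also have
\begin{equation}\label{eq:J}
n:=|J|\le32\delta/\e,\qquad\text{and}\qquad\alpha_k\le16,\quad\lambda_k^2\ge1/(32\kappa^2)\quad\text{for }k\in J.
\end{equation}
Call the horizon \emph{long} if $\alpha_1T\ge1$ and \emph{short} otherwise. Because $(1-e^{-2\alpha_1T})/(2\alpha_1)\le\kappa^2$, a long horizon has $\alpha_1\ge c$ and a short one has $T\le C$.

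Write $x=x^J+x^\perp$, where $x^J$ is the projection onto the modes in $J$. By \eqref{eq:J}, for $|x|\geq1$,
\begin{equation}\label{eq:fg}
2\alpha_1^2|x^J|^2/\e\le f(x)\le C|x|^2/\e,\qquad2\le g(x)\le C|x|^2/\e.
\end{equation}
For $s\le T$,
\begin{equation}\label{eq:exp}
\E e^{|W(s)|^2/(4\e)}=\prod_k\big(1-q_k(s)/(2\e)\big)^{-1/2}\le e^{\delta/(2\e)}.
\end{equation}
In particular $r\le Ce^{-c/\e}$.

Two standard facts are used repeatedly. First, a polynomial $Y$ of degree at most two in Gaussian variables satisfies $\|Y\|_p\le C_p\|Y\|_2$. The second is Kolmogorov's theorem: if a continuous process on an interval $I$ has $\|Y_t-Y_{t'}\|_p\le K|t-t'|^\beta$, then for $0<\beta'<\beta-1/p$ its $\beta'$-H\"older seminorm has $L^p$ norm at most $CK|I|^{\beta-\beta'}$.

\section{Boundary values of $h$}\label{S:boundary}
Let $G$ be standard normal, $\psi_0(z)=\Pro(G\ge z)$ and $\psi_1(z)=\E(G-z)_+$. The choice of $f$ and $g$ comes from the identity
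\begin{equation}\label{eq:identity}
2\psi_0(z)+2z\psi_1(z)+\int_0^z4y\psi_0(y)\,dy=1.
\end{equation}
It holds at $z=0$, and the left side is constant because $\psi_1'=-\psi_0$ and $\psi_1=-\psi_0'-z\psi_0$. It says that $h$ would equal $1$ on the sphere if $a,b$ were frozen, $r$ were zero, and $|X|^2$ were a Brownian motion with drift $-2b$ and variance rate $4\e a$.

The main error comes from the mean displacement of the modes outside $J$,
\[D_s(x)=\E|e^{sA}x^\perp+W(s)^\perp|^2-|x^\perp|^2=\sum_{k\notin J}\big(q_k(s)-(1-e^{-2\alpha_ks})x_k^2\big).\]
Define
\[\ell(s)=1+\sqrt{s/\e},\qquad\nu(x)=(|x^\perp|^2-2\delta)_+,\qquad D^*_s(x)=\frac{(D_s(x)-64\delta s)_+}{\sqrt{\e(s+\e)}},\]
and the error terms
\begin{align*}
\mathcal E_s(x)&=\one_{\{s\le1\}}\,\ell(s)^{-8}\,(1+D_s^*(x))^{12}\Big(\delta+\nu(x)+\frac{|D_s(x)|}{\sqrt{\e s}}\Big),\\
\mathcal R(x)&=\e+\frac{\nu(x)^2}\e+\frac1\e\int_0^1\mathcal E_s(x)\,ds.
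\end{align*}
Finally, let $\Theta(u)=1$ for a long horizon and $\Theta(u)=\ell(u)^{12}$ for a short one.

\begin{Theorem}\label{T:boundary}
Let $0\le t<T$ and $u=T-t$. If $|x|\le1$, then $h(t,x)\le C/\e$, and $h(t,x)\ge1/2$ whenever $ru\ge1$. If $|x|=1$, then
\begin{equation}\label{eq:boundary}
|h(t,x)-1|\le C\,\Theta(u)\big(\mathcal E_u(x)+\mathcal R(x)\big).
\end{equation}
\end{Theorem}

We treat small and large values of $s$ in the definition of $h$ separately.

\begin{Lemma}\label{L:small}
There is $s_0\in(0,1]$, depending only on $\kappa$, such that the following holds. Let $|x|=1$, $|x^\perp|^2\le1/2$ and $0<s\le s_0$. With $a=a(x)$, $b=b(x)$ and $z=b\sqrt{s/(\e a)}$,
\[\big|P_sg(x)-2\psi_0(z)-2z\psi_1(z)\big|+\e\Big|P_sf(x)-\frac{2b^2}{\e a}\psi_0(z)\Big|\le C\,\Theta(s)\,\mathcal E_s(x).\]
\end{Lemma}
\begin{proof}
By \eqref{eq:J}, $c\le a\le1$ and $\alpha_1/2\le b\le16$. Put $\sigma=2\sqrt{\e as}$, so that $z=2bs/\sigma$. Abbreviate $\ell=\ell(s)$, $W=W(s)$ and $\tilde x=e^{sA}x+W$.

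We can write $2\langle e^{sA}x^J,W^J\rangle=\sigma'G$ with $G$ standard normal and $e^{-32s}\sigma\le\sigma'\le\sigma$. Then $|W^J|^2\le\e s(G^2+\chi)$, where $\chi$ is chi-squared with $n-1$ degrees of freedom and independent of $G$. Decompose
\[Z:=\frac{|\tilde x|^2-1}\sigma=G-z+d+V+Y,\]
where $d=D_s(x)/\sigma$ and
\[V=\frac{|\tilde x^\perp|^2-\E|\tilde x^\perp|^2}\sigma,\qquad Y=\frac{|e^{sA}x^J|^2-|x^J|^2+2bs+(\sigma'-\sigma)G+|W^J|^2}\sigma.\]
The variable $V$ is centered and independent of $W^J$. Since $\Var(\sigma V)\le\e s(4|x^\perp|^2+2\delta)$, we have $\|V\|_p^2\le C(\delta+\nu(x))\le C$. Also $|Y|\le C(s^2/\sigma+s|G|+\sigma(G^2+\chi))$. Using $\e n\le32\delta$ and $s\le\e\ell^2$, we get
\[|Y|\le\bar Y:=C\ell\,(s+\e G^2+\e\chi),\qquad\|\bar Y\|_p\le C\min\{\ell,\delta\ell^3\}.\]

Let $U=1+G^2+(\chi-2n)_++|V|$. Its moments are bounded, because $\E e^{(\chi-2n)/4}\le1$. Let $K=\Theta(s)(1+D_s^*(x))^{12}\ell^{-12}$. We claim that for real $y$,
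\begin{equation}\label{eq:star}
y+\bar Y+d_++|V|\ge z\quad\Longrightarrow\quad1\le CK(U+y_+)^{12}.
\end{equation}
This is trivial if the horizon is short or $s\le\e$, for then $K\geq2^{-12}$. Otherwise $z\ge c\ell$, while $\e\ell\le2$ gives
\[\bar Y\le C(s_0+\delta)\ell+CU,\qquad d_+\le C\delta\ell+CD_s^*(x).\]
For small $s_0$ and $\delta_0$, the hypothesis in \eqref{eq:star} therefore forces $\ell\le C(U+y_++D^*_s(x))$. This proves the claim.

Let $F_0=\one_{[0,\infty)}$ and $F_1(y)=y_+$. Then
\begin{equation}\label{eq:gF}
g(\tilde x)=2F_0(Z)+\frac\sigma\e\,\frac{b(\tilde x)}{a(\tilde x)}F_1(Z),\qquad\e f(\tilde x)=\frac{2b(\tilde x)^2}{a(\tilde x)}F_0(Z).
\end{equation}
We simplify the expectations in three steps.

\emph{Freezing the coefficients.} Let $\phi$ be one of the functions $b/a$ and $b^2/a$. By homogeneity, \eqref{eq:J} and $|x^J|^2\geq1/2$, we have $|\phi(\tilde x)-\phi(x)|\le C(\rho+\rho^2)$ with $\rho=|\tilde x^J-x^J|$. Here $\|\rho\|_p\le C(s+\sqrt{\delta s})\le C\min\{1,\delta\ell^2\}$, and $\|F_i(Z)\|_p\le C(\ell+|d|)$. If $F_i(Z)\ne0$, then \eqref{eq:star} applies with $y=G$. By H\"older's inequality,
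\[\E\big[|\phi(\tilde x)-\phi(x)|F_i(Z)\big]\le CK(\delta\ell^3+|d|).\]

\emph{Removing $Y$.} If $F_i(Z)\ne F_i(Z-Y)$, then \eqref{eq:star} again applies with $y=G$. For $i=1$ the difference is at most $\bar Y$. For $i=0$ it vanishes unless $|G-z+d+V|\le\bar Y$. Given $(\chi,V)$, the part of this event on which $j\le|G|<j+1$ has probability at most $Ce^{-j^2/2}\ell(s+\e(j+1)^2+\e\chi)$. Inserting the factor from \eqref{eq:star} and summing over $j\geq0$, we obtain in both cases
\[\E|F_i(Z)-F_i(Z-Y)|\le CK\delta\ell^3.\]

\emph{Removing $d$ and $V$.} We have $\E F_i(Z-Y)=\E\psi_i(z-d-V)$. For $y\ge z-d_+-|V|$, \eqref{eq:star} gives
\[|\psi_i'(y)|+|\psi_i''(y)|\le C(1+y_+)^{-12}\le CKU^{12}.\]
Expand to second order in $V$, use $\E V=0$, and apply the mean value theorem in $d$. This yields
\[|\E\psi_i(z-d-V)-\psi_i(z)|\le CK(\delta+\nu(x)+|d|).\]

The lemma follows from \eqref{eq:gF}, since $\sigma/\e\le2\ell$ and $\sigma b/(\e a)=2z$.
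\end{proof}

\begin{Lemma}\label{L:large}
For a long horizon, $|x|\le1$ and $s_0\le s\le T$,
\[P_sg(x)\le Ce^{-c/\e},\qquad|P_sf(x)-r|\le Ce^{-c/\e-cs}.\]
\end{Lemma}
\begin{proof}
Let $X_1=e^{sA}x+W(s)$. If $|X_1|\ge1$, then $|W(s)|\ge1-e^{-\alpha_1s_0}\geq c$. By \eqref{eq:fg} and \eqref{eq:exp}, $P_s(f+g)(x)\le Ce^{-c/\e}$ once $\delta_0$ is small.

Now take $W(s)$ independent of $X$, and let $X_2=e^{sA}X(T-s)+W(s)$. Then $X_2$ has the law of $X(T)$, and $\||X_1-X_2|\|_p\le Ce^{-\alpha_1s}$. One coordinate of $X_2$ has variance $\e$, so $\Pro(||X_2|^2-1|\le y)\le C\sqrt{y/\e}$. Taking $y=e^{-\alpha_1s/2}$ and using Markov's inequality, we see that the indicators of $|X_1|\ge1$ and $|X_2|\ge1$ differ with probability at most $C\e^{-1/2}e^{-\alpha_1s/4}$. Since $|\nabla(b^2/a)(x)|\le C|x|$, it follows that $|P_sf(x)-r|\le C\e^{-2}e^{-\alpha_1s/8}$. The geometric mean of this and the bound $|P_sf(x)-r|\le Ce^{-c/\e}$ gives the claim.
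\end{proof}

\begin{proof}[Proof of Theorem \ref{T:boundary}]
By \eqref{eq:fg}, $P_s(f+g)\le C/\e$ on the ball for $s\le T$. Thus $h\le C/\e$ if the horizon is short or $u\le s_0$. In the remaining case, Lemma \ref{L:large} and $r\le Ce^{-c/\e}$ give
\begin{equation}\label{eq:long}
\Big|h(t,x)-1-e^{-r(u-s_0)}\Big(\int_0^{s_0}P_sf(x)\,ds-1\Big)\Big|\le Ce^{-c/\e},
\end{equation}
so again $h\le C/\e$. If $ru\ge1$, we are in this last case because $r$ is small. Then $h\ge1-e^{r-1}-Ce^{-c/\e}\geq1/2$.

Let $|x|=1$. The bound $h\le C/\e$ implies \eqref{eq:boundary} if $|x^\perp|^2>1/2$, since then $\nu(x)\ge1/4$. It also does so if the horizon is short and $u>s_0$, since then $\Theta(u)\ge c\e^{-6}$. Otherwise we use Lemma \ref{L:small}, noting that $z=z(s)$ satisfies $2b^2(\e a)^{-1}ds=4z\,dz$.

If $u\le s_0$, dropping the factor $e^{-r(u-s)}$ costs at most $Cr/\e\le C\e$, and \eqref{eq:identity} gives \eqref{eq:boundary}. If $u>s_0$ and the horizon is long, then $z(s_0)\ge c\e^{-1/2}$. Hence \eqref{eq:identity} gives $|\int_0^{s_0}P_sf(x)ds-1|\le C\mathcal R(x)$, and we conclude by \eqref{eq:long}.
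\end{proof}

\section{Moment bounds at the exit time}\label{S:exit}
The errors in \eqref{eq:boundary} are not small on the whole sphere. We show that they are small where the process exits. Write
\[R_t=|X(t)|^2,\qquad\omega_t=\omega(X(t)),\qquad\bo(t)=\E\omega_t,\qquad\|Y\|_{p,t}=\big(\E[|Y|^p\omega_t]/\bo(t)\big)^{1/p}.\]
The function $\bo$ is nondecreasing, because every $q_k$ is. Let $t_0=1/64$. For $j\ge0$ with $T-j\e>t_0$, set
\[I_j=[T-(j+1)\e,\,T-j\e]\cap[t_0,T],\qquad\bo_j=\bo(T-(j-1)_+\e).\]
We write $Y=O_\tau(K)$ if
\[\E[|Y|^p;\tau\in I_j]\le C_pK^p\,\bo_j\qquad\text{for all }j\text{ and all }p\ge1.\]
Such bounds can be multiplied, by the Cauchy--Schwarz inequality, and added or integrated, by Minkowski's inequality. Note that $\Pro(\tau=T)=0$.

\begin{Theorem}\label{T:exit}
We have $\Pro(\tau\in I_j)\le C\bo_j$, and
\[\mathcal E_{T-\tau}(X(\tau))+\mathcal R(X(\tau))=O_\tau(\zeta),\qquad\one_{\{r(T-\tau)\le1\}}/\hat h_0=O_\tau(1).\]
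\end{Theorem}

The plan is to prove weighted estimates at fixed times and then transfer them to $\tau$, where the weight equals $1$. The first lemma is proved in Appendix \ref{A:moments}.

\begin{Lemma}\label{L:moments}
Let $t,t'\in[t_0,T]$ with $\eta=|t-t'|\le2\e$. Let $U_t=\sum_{k\notin J}\gamma_kX_k(t)^2$ with $0\le\gamma_k\le1$. Then
\begin{gather}
\|\nu(X(t))\|_{p,t}\le C\e,\qquad\|R_{t'}-R_t\|_{p,t}\le C\sqrt{\e\eta},\label{eq:m1}\\
\|U_t-\E U_t\|_{p,t}\le C\Big(\sum_{k\notin J}\gamma_k^2q_k(T)^2\Big)^{1/2}+\frac C\e\sum_{k\notin J}\gamma_kq_k(T)^2,\label{eq:m2}\\
\|U_{t'}-U_t\|_{p,t}\le C\Big(\sum_{k\notin J}\gamma_k^2q_k(T)q_k(\eta)\Big)^{1/2}+C\delta\eta.\label{eq:m3}
\end{gather}
\end{Lemma}

\begin{Lemma}\label{L:transfer}
Let $Y$ be a continuous process on a closed interval $I\subset I_j$. Suppose that for all $p$ and all $t\le t'$ in $I$,
\[\|Y_t\|_{p,t}\le C_pK,\qquad\|Y_{t'}-Y_t\|_{p,t}\le C_pK\big((t'-t)/|I|\big)^{1/4}.\]
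Then $\E[|Y_\tau|^p;\tau\in I]\le CK^p\bo_j$ for every $p\geq1$.
\end{Lemma}
\begin{proof}
First let $p\geq8$ and $F_t=\omega_t^{1/p}$. Then
\begin{equation}\label{eq:F}
|F_t-F_{t'}|\le C\e^{-1}(F_t\vee F_{t'})|R_t-R_{t'}|.
\end{equation}
Splitting the difference of products so that the smaller value of $F$ multiplies the increment of $Y$, we get
\[|F_tY_t-F_{t'}Y_{t'}|\le F_t|Y_t-Y_{t'}|+C\e^{-1}|R_t-R_{t'}|\big(F_t|Y_t|+F_{t'}|Y_{t'}|\big).\]
By \eqref{eq:m1} and $|I|\le\e$, the $L^p$ norm of this is at most $CK\bo_j^{1/p}((t'-t)/|I|)^{1/4}$. Also $\|F_tY_t\|_p\le CK\bo_j^{1/p}$. Kolmogorov's theorem gives $\E\sup_I|FY|^p\le CK^p\bo_j$, and $F_\tau=1$. Smaller $p$ follow from H\"older's inequality and the case $Y=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exit}]
The first claim is Lemma \ref{L:transfer} with $Y=1$. The same lemma, with \eqref{eq:m1} and \eqref{eq:m3} for $\gamma_k=1$, gives $\nu(X(\tau))=O_\tau(\e)$.

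\emph{Estimates for $D$ at fixed times.} We have $\E D_s(X(t))=\sum_{k\notin J}(q_k(t+s)-q_k(t))$. By concavity, for $t\in[t_0,T]$ its derivative in $s$ lies between $0$ and $m(t)/t\le64\delta$. Also $(1-e^{-2\alpha_ks})q_k(T)\le q_k(s)\le\e s$. Hence \eqref{eq:m2} and \eqref{eq:m3} give, for $0\le s\le s'$ and $\eta=|t'-t|\le\e$,
\begin{align}
\|D_{s'}(X(t))-D_s(X(t))\|_{p,t}&\le C\Big(\sum_kq_k(s'-s)^2\Big)^{1/2}+C\delta(s'-s),\label{eq:D1}\\
\|D_s(X(t'))-D_s(X(t))\|_{p,t}&\le C\Big(\sum_kq_k(s)q_k(\eta)\Big)^{1/2}+C\delta\eta.\label{eq:D2}
\end{align}
As functions of the independent variables $X_k(t)^2$, $D_s^*(X(t))$ is nonincreasing and $\omega_t$ is nondecreasing. By Harris' inequality, such functions have nonpositive covariance. Since $\Var\,D_s(X(t))\le2\e s\delta$, this gives
\begin{equation}\label{eq:D3}
\|D_s^*(X(t))\|_{p,t}\le\|D_s^*(X(t))\|_p\le C.
\end{equation}

\emph{The term $\mathcal R$.} Recall that $D_0=0$, $q_k(\eta)\le\e\eta$ and $m(s)\le m(\e)(s+\e)/\e$. By \eqref{eq:D1}--\eqref{eq:D3} and Lemma \ref{L:transfer}, uniformly in $s\le1$,
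\[D_s(X(\tau))=O_\tau(\zeta(s+\e)),\qquad D_s^*(X(\tau))=O_\tau(1).\]
So $\mathcal E_s(X(\tau))=O_\tau(\zeta\,\ell(s)^{-8}(s+\e)/\sqrt{\e s})$. Substituting $s=\e y$ and integrating gives $\mathcal R(X(\tau))=O_\tau(\zeta)$.

\emph{The term $\mathcal E_{T-\tau}$.} Let $Y_t=D_{T-t}(X(t))$. For $t<t'$ in some $I_j$ with $T-t\le u$, and $\eta=t'-t$, \eqref{eq:D1} and \eqref{eq:D2} give
\begin{equation}\label{eq:Y}
\|Y_t\|_{p,t}\le C\Big(\sum_kq_k(u)^2\Big)^{1/2}+C\delta u,\qquad\|Y_{t'}-Y_t\|_{p,t}\le C\Big(\sum_kq_k(u)q_k(\eta)\Big)^{1/2}+C\delta\eta.
\end{equation}
Only intervals $I_j$ with $j\e\le1$ matter. On these we take $u=(j+1)\e$. Lemma \ref{L:transfer} applies to $(Y_t-64\delta(T-t))_+$ with $K=\e\sqrt{j+1}$, by \eqref{eq:D3}. This gives $\one_{\{T-\tau\le1\}}D^*_{T-\tau}(X(\tau))=O_\tau(1)$. It remains to prove
\begin{equation}\label{eq:term}
\one_{\{T-\tau\le1\}}\,\ell(T-\tau)^{-8}\,\frac{|Y_\tau|}{\sqrt{\e(T-\tau)}}=O_\tau(\zeta).
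\end{equation}
For $j\ge1$ this is Lemma \ref{L:transfer} with $K=\zeta(j+1)\e$.

For $j=0$, split $I_0$ into the intervals $[T-u,T-u/2]$ with $u=2^{-i}\e$, $i\ge0$. For $\eta\le u$ we have $q_k(\eta)\le(\e\eta\,q_k(u))^{1/2}$. So by \eqref{eq:Y}, Lemma \ref{L:transfer} applies on each interval with
\[K_u^2=(\e u)^{1/2}\sum_kq_k(u)^{3/2}+\delta^2u^2.\]
Now use $q_k(u)\le\min\{\e u,q_k(\e)\}$ and sum two geometric series for each $k$. This gives
\[\sum_u\frac{K_u^2}{\e u}\le C\sum_kq_k(\e)+2\delta^2\le C\zeta^2.\]
Thus $\sum_u(K_u/\sqrt{\e u})^p\le C\zeta^p$ for $p\ge2$. Smaller $p$ follow from H\"older's inequality, and \eqref{eq:term} is proved.

\emph{The term $1/\hat h_0$.} Fix $p\geq1$ and let $F_t=\omega_t^{1/(8p)}$. Let $\mathsf H$ be the supremum of $|F_t-F_{t'}|(\e/|t-t'|)^{1/8}$ over $I_j\cup I_{j-1}$, where $I_{-1}=\emptyset$. By \eqref{eq:F}, \eqref{eq:m1} and Kolmogorov's theorem, $\E\mathsf H^{8p}\le C\bo_j$. If $\tau\in I_j$, then $F\ge1/2$ from $\tau$ until $(\tau+\e(1\vee2\mathsf H)^{-8})\wedge T$. Hence
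\[S:=\omega_T+\frac1\e\int_\tau^T\omega_t\,dt\ge2^{-8p}(1\vee2\mathsf H)^{-8}.\]
If $r(T-\tau)\le1$, the strong Markov property gives $\hat h_0\ge e^{-1}\E[S\mid\mathcal F_\tau]$. By Jensen's inequality,
\[\E[\hat h_0^{-p};\tau\in I_j,\ r(T-\tau)\le1]\le C\,\E[S^{-p};\tau\in I_j]\le C\big(\Pro(\tau\in I_j)+\E\mathsf H^{8p}\big)\le C\bo_j.\qedhere\]
\end{proof}

\section{Analysis of the feedback scheme}\label{S:analysis}
We now sum over the intervals $I_j$ and compare the result with $\theta$. The next lemma is proved in Appendix \ref{A:weight}.

\begin{Lemma}\label{L:weight}
\begin{enumerate}
\item[(i)] For $T/2\le t\le T$, $\bo(t)\le C\,\Pro(R_t\ge1)$ and $\bo(t)\le C\,\E[|X^J(t)|^2;R_t\ge1]$.
\item[(ii)] For a short horizon, $\bo(T-u)\le e^{-cu/\e}\,\bo(T)$ for $0\le u\le T$.
\item[(iii)] $\Pro(\tau\le t_0)\le e^{-8/\e}\le Ce^{-7/\e}\theta$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{L:sum}
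We have $h_0(0,0)\le C\theta$. If $Y=O_\tau(K)$, then for every $p\geq1$,
\[\E[|\Theta(T-\tau)Y|^p;t_0\le\tau\le T]\le CK^p\theta.\]
\end{Lemma}
\begin{proof}
Suppose the horizon is short. By Lemma \ref{L:weight}(ii), both $h_0(0,0)$ and $\sum_j(j+1)^{6p}\bo_j$ are at most $C\bo(T)$. By part (i), $\bo(T)\le C\theta$. This proves both claims.

Suppose from now on that the horizon is long, so $\Theta=1$. Lemma \ref{L:weight}(i) and \eqref{eq:fg} give
\begin{equation}\label{eq:of}
\bo(T)\le C\,\E g(X(T)),\qquad\bo(t)\le C\e\,\E f(X(t))\quad(T/2\le t\le T).
\end{equation}

\emph{The case $rT\le1$.} Let $\Sigma=\bo(T)+\e^{-1}\int_{T/2}^T\bo(t)dt$. Since $\bo$ is nondecreasing, $h_0(0,0)$ and $\sum_j\bo_j$ are at most $2\Sigma$. By \eqref{eq:of}, \eqref{eq:second}, Theorems \ref{T:boundary} and \ref{T:exit}, and Lemma \ref{L:weight}(iii),
\[c\Sigma\le h(0,0)\le\theta+\E[|\hat h-1|;\tau\le T]\le\theta+C\zeta\Sigma+C\e^{-1}e^{-7/\e}\theta.\]
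For small $\delta_0$ this yields $\Sigma\le C\theta$, and both claims follow.

\emph{The case $rT>1$.} By \eqref{eq:of}, $\bo\le C\e r$ on $[0,T]$. Hence $h_0(0,0)\le C$, and for any $Y=O_\tau(K)$,
\begin{equation}\label{eq:upto}
\E[|Y|^p;t_0\le\tau\le t]\le CK^p\,rt\qquad(1\le t\le T).
\end{equation}
Let $T_1=1/r\in(1,T)$ and $\Psi(x)=\int_0^{T_1}P_sf(x)ds$, so that $\Psi\le e\,h(T-T_1,\cdot)$. Lemma \ref{L:large} gives $\Psi(0)\ge1/2$. Since $f$ vanishes in the open ball, the strong Markov property gives $\Psi(0)\le\E[\Psi(X(\tau));\tau\le T_1]$. Note that $\mathcal E_{T_1}=0$. By Theorem \ref{T:boundary} and \eqref{eq:upto} for $\mathcal R(X(\tau))$,
\[1/2\le e\,\Pro(\tau\le T_1)+C\zeta+C\e^{-1}e^{-8/\e}.\]
So $\theta\ge\Pro(\tau\le T_1)\ge1/8$ for small $\delta_0$.

By Anderson's inequality, translating a symmetric convex set cannot increase its measure under a centered Gaussian law. Thus the probability of staying in the open ball for time $T_1$ is largest when starting at $0$. The Markov property gives $\Pro(\tau>iT_1)\le(7/8)^i$. Splitting according to $iT_1<\tau\le(i+1)T_1$, and using Cauchy--Schwarz and \eqref{eq:upto}, we obtain
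\[\E[|Y|^p;t_0\le\tau\le T]\le CK^p\sum_{i\ge0}(i+1)^{1/2}(7/8)^{i/2}\le CK^p\theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\E^*=\E[\,\cdot\mid\tau\le T]$ and $\mu=\E^*\hat h=h(0,0)/\theta$. Theorems \ref{T:boundary} and \ref{T:exit} and Lemma \ref{L:sum} give
\begin{equation}\label{eq:hp}
\E^*|\hat h-1|^p\le C\zeta^p+C\e^{-p}e^{-7/\e}\le C\zeta^p,
\end{equation}
where the second term accounts for $\tau<t_0$. In particular $|\mu-1|\le C\zeta$.

If $\hat h<1/2$, then $r(T-\tau)<1$ by Theorem \ref{T:boundary}, and $1/\hat\Phi\le\delta^{-2}\hat h_0^{-1}(2|\hat h-1|)^6$. For $\tau<t_0$ we use instead $\hat\Phi\ge\delta^2e^{-4/\e}$. By Cauchy--Schwarz, Theorem \ref{T:exit}, Lemma \ref{L:sum} and \eqref{eq:hp},
\[\E^*[1/\hat\Phi;\hat h<1/2]\le C\delta^{-2}\big(\zeta^6+e^{-3/\e}\big)\le C\zeta^2,\]
since $\e\le\delta\le\zeta\le2\sqrt\delta$.

If $\hat h\ge1/2$, then $1/\hat\Phi\le1/\hat h\le2-\hat h+2(\hat h-1)^2$. The last expression is positive for every value of $\hat h$. Therefore $\E^*[1/\hat\Phi]\le2-\mu+C\zeta^2$. By Lemma \ref{L:sum}, $\Phi(0,0)\le(\mu+C\zeta^2)\theta$. Now \eqref{eq:second} gives
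\[\mathcal Q/\theta^2\le(\mu+C\zeta^2)(2-\mu+C\zeta^2)\le(1+C\zeta^2)^2.\qedhere\]
\end{proof}

\section{Galerkin approximations with no restriction on the parameters}\label{S:grid}
We return to the original units. Let $\Pi_N$ be the projection onto the first $N$ modes, fix times $0<t_1<\dots<t_\Lambda\le T$, and set
\[E_j=\{|\Pi_NX(t_j)|\ge L\},\qquad\theta_{N,\Lambda}=\Pro(E_1\cup\dots\cup E_\Lambda).\]
We measure work in \emph{steps}. A step consists of $O(N)$ elementary real operations and standard random draws, together with $O(1)$ searches or insertions in ordered tables of size $\Lambda$, each of cost $O(\log\Lambda)$. An ordinary trajectory takes $\Lambda$ steps. By the Markov property, drawing the state at a new grid time given the states already drawn takes one step, since only its two neighbors matter. We do not count a deterministic setup, done once, which solves one monotone scalar equation per grid time. All constants in this section are absolute.

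\begin{Theorem}\label{T:grid}
There is an absolute constant $C$ such that the following holds for all $A,B$ as in Assumption \ref{a:main}, all $\e,L,N$, and every grid.
\begin{enumerate}
\item[(i)] For every $M\ge3$, Scheme B below is unbiased for $\theta_{N,\Lambda}$, uses at most $(M+1)(\Lambda+1)$ steps, and has variance at most $C\theta_{N,\Lambda}^2/M$.
\item[(ii)] The grid path conditioned on $E_1\cup\dots\cup E_\Lambda$ can be sampled exactly, in at most $C\Lambda$ steps on average.
\end{enumerate}
\end{Theorem}

We begin with a single time. Exponential tilting followed by rejection has an acceptance rate that degenerates in the tail. We repair this by moving the tilted sample onto a sphere just outside the ball.

\begin{Lemma}\label{L:sampler}
Let $Y\in\mathbb R^N$ have independent centered normal coordinates with variances $q_k>0$. There are an explicit number $Z$ and a one-step procedure, which either fails or outputs a point, such that
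\[\Pro(\text{output}\in\cdot\,)=Z^{-1}\,\Pro(Y\in\cdot\,,\ |Y|\ge L).\]
The probability of success is at least an absolute constant $c>0$.
\end{Lemma}
\begin{proof}
Let $\xi_k$ be independent standard normals. We first show that there is $c_0>0$ such that, whenever $\beta_k\ge0$ and $\sum\beta_k^2=1$,
\begin{equation}\label{eq:c0}
\Pro\Big(\sum\beta_k(\xi_k^2-1)\in I\Big)\ge c_0\qquad\text{for }I=(0,1)\text{ and }I=(9,10).
\end{equation}
Take any sequence of such vectors, each in decreasing order, and pass to a subsequence converging coordinatewise to $(\bar\beta_k)$. Since $\beta_k\le k^{-1/2}$, the central limit theorem shows that the sums converge in law to
\[\sum\bar\beta_k(\xi_k^2-1)+\Big(2-2\sum\bar\beta_k^2\Big)^{1/2}\xi_0.\]
The support of this law contains $[0,\infty)$. This is clear if the normal part is present. Otherwise $\bar\beta_1>0$, and the sum over $k\ge2$ is centered, so its support contains a nonpositive point. The portmanteau theorem now gives \eqref{eq:c0}.

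For $0\le\vartheta<1/(2\max q_k)$, put
\[v_k=\frac{q_k}{1-2\vartheta q_k},\qquad\mu=\sum v_k,\qquad\varsigma=\Big(\sum v_k^2\Big)^{1/2},\]
and let $\mu_0,\varsigma_0$ be the values at $\vartheta=0$. If $L^2>\mu_0+\varsigma_0$, choose $\vartheta$ so that $\mu+\varsigma=L^2$. Otherwise take $\vartheta=0$.

Suppose $\vartheta\varsigma<1$. Then $v_k=q_k(1+2\vartheta v_k)\le3q_k$ and $\mu-\mu_0\le2\vartheta\varsigma^2\le2\varsigma$, so $L^2\le\mu_0+9\varsigma_0$. We take $Z=1$, draw $Y$, and output it if $|Y|\ge L$. By \eqref{eq:c0} this succeeds with probability at least $c_0$.

Suppose $\vartheta\varsigma\ge1$. Draw $y_k=\sqrt{v_k}\,\xi_k$, and fail unless $\mu<|y|^2<L^2$. Draw $\rho$ so that $\rho-L^2$ is exponential with rate $\vartheta$. Set
\[\gamma=\frac{\rho-|y|^2}{\sum v_ky_k^2},\qquad\tilde y_k=y_k\sqrt{1+\gamma v_k},\qquad\mathcal J=\frac{\sum v_ky_k^2/(1+\gamma v_k)}{\sum v_ky_k^2}\prod_k(1+\gamma v_k)^{1/2},\]
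so that $|\tilde y|^2=\rho$. Output $\tilde y$ with probability $\mathsf p=e^{-\gamma|y|^2/2}\mathcal J$. This is legitimate because $\mathsf p\le e^{\gamma(\mu-|y|^2)/2}\le1$.

The map $(y,\rho)\mapsto(\tilde y,|y|^2)$ is a bijection from $\{\mu<|y|^2<L^2\}\times(L^2,\infty)$ onto $\{|\tilde y|>L\}\times(\mu,L^2)$. Passing through the coordinates $(y,\gamma)$ and $(\tilde y,\gamma)$ shows that its Jacobian has absolute value $\mathcal J$. Let $p_\vartheta$ be the density of $y$. Then $p_\vartheta(\tilde y)=e^{-\gamma|y|^2/2}p_\vartheta(y)$. Hence the accepted pair $(\tilde y,|y|^2)$ has density $p_\vartheta(\tilde y)\,\vartheta e^{-\vartheta(|\tilde y|^2-L^2)}$. Integrating out the second coordinate gives $p_0(\tilde y)/Z$, where
\[Z=\frac{e^{-\vartheta L^2}}{\vartheta\varsigma}\prod_k(1-2\vartheta q_k)^{-1/2}.\]

It remains to bound the success probability. Since $\E\exp(-t\sum v_ky_k^2/\varsigma^2)\le(1+2t)^{-1/2}$, we have $\Pro(\sum v_ky_k^2\le\eta\varsigma^2)\le\sqrt{e\eta}$. Take $\eta=c_0^2/(4e)$. By \eqref{eq:c0}, with probability at least $(1-e^{-1})c_0/2$,
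\[\mu<|y|^2<L^2,\qquad\sum v_ky_k^2>\eta\varsigma^2,\qquad\rho-L^2\le1/\vartheta\le\varsigma.\]
On this event $\gamma\varsigma\le2/\eta$. Using $\log(1+x)\geq x-x^2/2$, we conclude that
\[\mathsf p\ge(1+\gamma\varsigma)^{-1}\exp(-\gamma\varsigma/2-\gamma^2\varsigma^2/4)\ge c.\qedhere\]
\end{proof}

\textbf{Scheme B:} Let $Z_j$ be the number given by Lemma \ref{L:sampler} for $\Pi_NX(t_j)$, and let $\bar Z=\sum_jZ_j$. One \emph{trial} produces an integer $K$ as follows.
\begin{enumerate}
\item Choose $j$ with probability $Z_j/\bar Z$, and run the procedure for time $t_j$. If it fails, set $K=0$.
\item Otherwise take its output as the state at $t_j$. Visit the other grid times in uniformly random order, drawing each state from its conditional law under $\Pro$ given those already drawn.
\item Stop at the first visited state of norm at least $L$, and let $K$ be the number of visits. If there is no such state, set $K=\Lambda$.
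\end{enumerate}
Run independent trials $K_1,K_2,\dots$, and let $n_*$ be the largest $n$ with $\sum_{i\le n}(1+K_i)\le M(\Lambda+1)$. Note that $n_*\geq1$. With $\bar K_n=(K_1+\dots+K_n)/n$, return $\bar Z\bar K_{n_*}/\Lambda$.

\begin{proof}[Proof of Theorem \ref{T:grid}]
A trial uses at most $1+K\le\Lambda+1$ steps, which gives the bound on the work. Imagine that a successful trial draws the whole grid path, and let $S=\sum_j\one_{E_j}$. Given the path and $j$, exactly $S-1$ of the other $\Lambda-1$ times stop the trial, so the conditional mean of $K$ is $\Lambda/S$. Thus, for any bounded function $\phi$ of the path,
\begin{equation}\label{eq:cover}
\E[K\phi]=\frac1{\bar Z}\sum_j\E\Big[\one_{E_j}\frac\Lambda S\,\phi\Big]=\frac\Lambda{\bar Z}\,\E[\phi;S\ge1],
\end{equation}
where the left side refers to a trial and the other expectations to $\Pro$. In particular $\E K=\Lambda\theta_{N,\Lambda}/\bar Z$. Since $K\ge1$ on success, Lemma \ref{L:sampler} gives $\mu:=1+\E K\le C\,\E K$.

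The event $\{n_*=n\}$ is invariant under permutations of the first $n$ trials. Hence $\E[\bar K_n;n_*=n]=\E[K_1;n_*=n]$, and summing over $n$ proves unbiasedness.

For the variance, put $\mathsf b=M(\Lambda+1)$ and $Y=\mathsf b/(n_*\mu)$. On $\{Y\le8\}$ we have $n_*\ge\mathsf b/(8\mu)$. Doob's inequality for the reversed martingale $\bar K_n$, with $\Var\,K\le\Lambda\mu$, gives
\[\E[(\bar K_{n_*}-\E K)^2;Y\le8]\le32\mu^2/M.\]
The variables $(1+K_i)/(\Lambda+1)$ lie in $[0,1]$, so Chernoff's bound gives $\Pro(n_*<n)\le(en\mu/\mathsf b)^M$. Taking $n=\lceil\mathsf b/(y\mu)\rceil$ and recalling $n_*\ge1$, we get $\Pro(Y>y)\le(2e/y)^M$. Since $1+\bar K_{n_*}\le\mu Y$ and $M\geq3$,
\[\E[(\bar K_{n_*}-\E K)^2;Y>8]\le\mu^2\,\E[Y^2;Y>8]\le192\,(e/4)^M\mu^2\le C\mu^2/M.\]
This proves (i).

For (ii), accept each trial with probability $K/\Lambda$, and complete the path of the first accepted trial. By \eqref{eq:cover}, it has the required law. By Wald's identity, the expected number of steps is at most $\mu\Lambda/\E K+\Lambda\le C\Lambda$.
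\end{proof}

\section{Conclusions and future work}\label{S:concl}
A spectral gap is not needed for efficient simulation of exits from a ball. Scheme A has vanishing relative error, uniformly in the horizon and the dimension, with constants that do not depend on $A$. Scheme B reaches any fixed relative error with the work of boundedly many trajectories, for all values of the parameters.

Some questions remain open. Theorem \ref{T:main} concerns the exact continuous time scheme and does not count the cost of evaluating the control. Theorem \ref{T:grid} counts the sampling work but does not bound the discretization bias. We do not know whether an explicit feedback control has a relative error bound free of both $\delta_0$ and $\kappa$, or whether the term $\sqrt{m(\Delta)}/L$ can be removed. We have not optimized the constants or tested the schemes numerically. Initial conditions away from the rest point and nonlinear drifts are natural next steps.

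\appendix
\section{Proof of Lemma \ref{L:moments}}\label{A:moments}
It suffices to treat even $p$. Write $X_k=X_k(t)$ and $\omega=\omega_t$. We have $\partial_k\omega=2X_k\dot\omega$, where $\dot\omega=4\e^{-1}\omega\one_{\{R_t<1\}}$. Gaussian integration by parts reads
\begin{equation}\label{eq:ibp}
\E[(X_k^2-q_k(t))\Psi]=q_k(t)\,\E[X_k\partial_k\Psi].
\end{equation}
For now let $\gamma_k\in[0,1]$ be given for all $k$, and let $\hat U=\sum_k\gamma_k(X_k^2-q_k(t))$. Taking $\Psi=\hat U^{p-1}\omega$ gives
\[\E[\hat U^p\omega]=2(p-1)\,\E\Big[\hat U^{p-2}\omega\sum\gamma_k^2q_k(t)X_k^2\Big]+2\,\E\Big[\hat U^{p-1}\dot\omega\sum\gamma_kq_k(t)X_k^2\Big].\]
By H\"older's inequality,
\begin{equation}\label{eq:stein}
\|\hat U\|_{p,t}\le C\Big\|\sum\gamma_k^2q_k(t)X_k^2\Big\|_{p,t}^{1/2}+\frac C\e\Big\|\sum\gamma_kq_k(t)X_k^2\Big\|_{p,t}.
\end{equation}

Next we show that
\begin{equation}\label{eq:basic}
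\|R_t\|_{p,t}\le C,\qquad\|X_k^2\|_{p,t}\le Cq_k(T)\quad(k\notin J).
\end{equation}
By \eqref{eq:exp}, $\E[R_t^p;R_t>20]\le C\,\E e^{(R_t-20)/(4\e)}\le Ce^{-4/\e}\le C\bo(t)$, which gives the first bound. For the second, let $\omega^{(k)}$ be $\omega$ evaluated with $X_k$ set to zero. It is independent of $X_k$, and $\omega^{(k)}\le\omega\le\omega^{(k)}e^{4X_k^2/\e}$. Since $q_k(t)\le\e/32$,
\[\E[X_k^{2p}\omega]\le\E[X_k^{2p}e^{4X_k^2/\e}]\,\bo(t)\le Cq_k(T)^p\,\bo(t).\]
Now \eqref{eq:m2} follows from \eqref{eq:stein}, \eqref{eq:basic} and Minkowski's inequality.

Let $S=|X^\perp(t)|^2$ and $0\le\vartheta\le4/\e$. Summing \eqref{eq:ibp} over $k\notin J$ with $\Psi=e^{\vartheta S}\omega$ gives
\[\E[(S-\E S)e^{\vartheta S}\omega]\le2\cdot\frac\e{32}\cdot\frac8\e\,\E[Se^{\vartheta S}\omega]=\frac12\E[Se^{\vartheta S}\omega].\]
So the derivative of $\log\E[e^{\vartheta S}\omega]$ in $\vartheta$ is at most $2\delta$. Thus $\E[e^{4(S-2\delta)/\e}\omega]\le\bo(t)$, which proves the first bound in \eqref{eq:m1}.

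For the increments, write $X_k(t')=\varrho_kX_k+\xi_k$, where the $\xi_k$ are independent centered normal variables, independent of $X(t)$, with variances $v_k$. If $t'\geq t$, then $\varrho_k=e^{-\alpha_k\eta}$ and $v_k=q_k(\eta)$. If $t'<t$, both are multiplied by $q_k(t')/q_k(t)$. In either case
\[0\le\varrho_k\le1,\qquad v_k\le q_k(\eta),\qquad(1-\varrho_k^2)q_k(t)=v_k+q_k(t)-q_k(t')\le2q_k(\eta).\]
The increment $\sum_k\gamma_k(X_k(t')^2-X_k^2)$ equals
\[\sum\gamma_k(q_k(t')-q_k(t))-\sum\gamma_k(1-\varrho_k^2)(X_k^2-q_k(t))+\sum\gamma_k(2\varrho_kX_k\xi_k+\xi_k^2-v_k).\]
The first sum is at most $64\delta\eta$ in absolute value, by concavity. We bound the second by \eqref{eq:stein}. Given $X(t)$, the third is a centered Gaussian polynomial of degree two with variance at most $4\sum\gamma_k^2q_k(\eta)(X_k^2+q_k(T))$. So the $\|\cdot\|_{p,t}$ norm of the increment is at most
\[C\delta\eta+C\eta\Big\|\sum\gamma_kX_k^2\Big\|_{p,t}+C\Big\|\sum\gamma_k^2q_k(\eta)\big(X_k^2+q_k(T)\big)\Big\|_{p,t}^{1/2}.\]
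By \eqref{eq:basic}, taking $\gamma_k=0$ on $J$ gives \eqref{eq:m3}. Taking $\gamma_k=1$ for all $k$ gives the second bound in \eqref{eq:m1}.\qed

\section{Proof of Lemma \ref{L:weight}}\label{A:weight}
(i) For standard normal $G$, the tail $\Pro(G^2\ge y)$ is comparable to $(1+y_+)^{-1/2}e^{-y_+/2}$. Hence $\Pro(G^2\ge y-z)\le Ce^z\,\Pro(G^2\ge y)$ for all real $y$ and $z\ge0$. For $t\ge T/2$, some mode has $q_k(t)\ge\e/2$. Conditioning on the other modes gives $\Pro(R_t\ge1-z)\le Ce^{2z/\e}\Pro(R_t\ge1)$. Therefore
\[\bo(t)=\int_0^\infty\frac4\e e^{-4z/\e}\,\Pro(R_t\ge1-z)\,dz\le C\,\Pro(R_t\ge1).\]
By \eqref{eq:basic}, $\E[|X^\perp(t)|^2\omega_t]\le C\delta\bo(t)$. So $\E[|X^J(t)|^2;R_t\ge1]\ge\Pro(R_t\ge1)-C\delta\bo(t)\ge c\,\bo(t)$.

(ii) Represent $R_t$ in law as $\sum_kq_k(t)G_k^2$, with independent standard normal $G_k$, and differentiate in $t$. For almost every $t\in[T/2,T]$,
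\[\bo'(t)=\sum_k\frac{q_k'(t)}{q_k(t)}\,\E[X_k(t)^2\dot\omega]\ge c\,\E[|X^J(t)|^2\dot\omega],\]
because $q_k'(t)/q_k(t)\ge\lambda_k^2e^{-32T}\ge c$ for $k\in J$. By \eqref{eq:ibp} with $\Psi=\omega_t$, and by part (i),
\[2\e\,\E[|X^J(t)|^2\dot\omega]\ge\E[(|X^J(t)|^2-\delta)\omega_t]\ge c\,\bo(t).\]
Thus $\bo'\ge c\bo/\e$ on $[T/2,T]$, which proves the claim for $u\le T/2$. Monotonicity extends it to $u\le T$, with $c$ halved.

(iii) For $t,t'\le T$ we have $\E(X_k(t)-X_k(t'))^2\le2q_k(|t-t'|)\le2\e|t-t'|$. By independence of the modes, $\Var(R_t-R_{t'})\le C\e\delta|t-t'|$. Kolmogorov's theorem for $R_t-m(t)$, applied first to finitely many modes, gives $\E\sup_{t\le1}R_t\le C\delta\le1/4$. The same estimate for $\sum_{k>N}X_k^2$, on any bounded time interval, shows that the Galerkin approximations converge uniformly. So $X$ has continuous paths.

The Borell--TIS inequality says that the supremum of a bounded centered Gaussian process with variances at most $\sigma^2$ exceeds its mean by $y$ with probability at most $e^{-y^2/(2\sigma^2)}$. Apply it to $\langle X(t),x\rangle$, with $t\le t_0$ and $|x|=1$. Here $\sigma^2\le\e/64$ and the supremum has mean at most $1/2$, so $\Pro(\tau\le t_0)\le e^{-8/\e}$. Finally, one coordinate of $X(T)$ has variance $\e$, so $\theta\ge\Pro(\e G^2\ge1)\ge ce^{-1/\e}$.\qed

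\begin{thebibliography}{99}
\bibitem{ABL} R.~J. Adler, J.~H. Blanchet and J.~Liu, \emph{Efficient Monte Carlo for high excursions of Gaussian random fields}, Ann. Appl. Probab. \textbf{22} (2012); arXiv:1005.0812.
\bibitem{AB} S.~K. Au and J.~L. Beck, \emph{First excursion probabilities for linear systems by very efficient importance sampling}, Probab. Eng. Mech. \textbf{16} (2001), 193--207.
\bibitem{Ber} S.~M. Berman, \emph{Sojourns and Extremes of Stochastic Processes}, Wadsworth \& Brooks/Cole, 1992.
\bibitem{DSZ} P.~Dupuis, K.~Spiliopoulos and X.~Zhou, \emph{Escaping from an attractor: importance sampling and rest points I}, Ann. Appl. Probab. \textbf{25} (2015), 2909--2958.
\bibitem{Dur} J.~Durbin, \emph{The first-passage density of a continuous Gaussian process to a general boundary}, J. Appl. Probab. \textbf{22} (1985), 99--122.
\bibitem{GSS} I.~Gasteratos, M.~Salins and K.~Spiliopoulos, \emph{Importance sampling for stochastic reaction-diffusion equations in the moderate deviation regime}, arXiv:2206.00646.
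\bibitem{GH} P.~W. Glynn and P.~Heidelberger, \emph{Bias properties of budget constrained simulations}, Oper. Res. \textbf{38} (1990), 801--814.
\bibitem{Hes} T.~Hesterberg, \emph{Weighted average importance sampling and defensive mixture distributions}, Technometrics \textbf{37} (1995), 185--194.
\bibitem{IM} I.~Iscoe and D.~McDonald, \emph{Large deviations for $l^2$-valued Ornstein--Uhlenbeck processes}, Ann. Probab. \textbf{17} (1989), 58--73.
\bibitem{KLM} R.~M. Karp, M.~Luby and N.~Madras, \emph{Monte-Carlo approximation algorithms for enumeration problems}, J. Algorithms \textbf{10} (1989), 429--448.
\bibitem{LRSS} M.~Li, H.~Reimann, T.~Schorlepp and G.~Stadler, \emph{Beyond exponential tilting: sharp asymptotics and improved importance sampling for rare events}, arXiv:2610.27434.
\bibitem{LL} X.~Li and J.~Liu, \emph{Rare-event simulation and efficient discretization for the supremum of Gaussian random fields}, Adv. Appl. Probab. \textbf{47} (2015); arXiv:1309.7365.
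\bibitem{OMC} A.~B. Owen, Y.~Maximov and M.~Chertkov, \emph{Importance sampling the union of rare events with an application to power systems analysis}, Electron. J. Stat. \textbf{13} (2019); arXiv:1710.06965.
\bibitem{SS} M.~Salins and K.~Spiliopoulos, \emph{Rare event simulation via importance sampling for linear SPDE's}, arXiv:1609.04365.
\bibitem{VW} E.~Vanden-Eijnden and J.~Weare, \emph{Rare event simulation of small noise diffusions}, Comm. Pure Appl. Math. \textbf{65} (2012), 1770--1803.
\bibitem{WKT} Q.~Wang, A.~Katsevich and S.~Tong, \emph{Geometry-informed importance sampling for rare events}, arXiv:2610.27442.
\end{thebibliography}
\end{document}
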